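\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,bm}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\kk}{{\bf k}}
\newcommand{\pp}{{\bf p}}
\newcommand{\sv}{{\bf s}}

\title{\boldmath Align-spin functions and the minimal twisted-quark content of hadrons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
Anikin and Chen have proposed that a twisted (vortex) quark in the hadron correlator generates align-spin (AS) functions at the leading order of interactions. We derive the exact form of such a correlator for every orbital projection $l$ and an arbitrary hadron wave function. New functions appear once the vortex axis is tied to the hadron. Their imaginary parts require rescattering and add up to the Boer--Mulders function. Their real parts survive without rescattering and are independent of all eight leading-twist transverse momentum dependent distributions (TMDs). They obey a sum rule for the tensor anomalous magnetic moment, whose non-zero lattice value implies that they exist in the nucleon. We determine the values which positivity allows for them. We then solve the inverse problem: given the eight TMDs, we find the exact minimum of the fraction of quarks with $l\neq0$, of $\langle l^2\rangle$, and of the mean of any other increasing function of $|l|$. In particular, a Boer--Mulders or Sivers asymmetry $A$ at the quark level requires a twisted fraction of at least $(1-\sqrt{1-A^2})/2$, and pretzelosity gives a sharp model-independent lower bound on $\langle l^2\rangle$.
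}

\begin{document}
\maketitle
\flushbottom

\section{Introduction}
\label{sec:intro}

Hard processes with a small measured transverse momentum, such as the Drell--Yan (DY) process and semi-inclusive deep inelastic scattering (SIDIS), are described by transverse momentum dependent distributions (TMDs). A spin-$1/2$ hadron has eight quark TMDs at leading twist. Five of them correlate a spin with the direction of the transverse momentum, and they are commonly read as signals of orbital angular momentum (OAM). Twisted states, which have a definite OAM projection $l$ and a definite modulus $\varkappa$ of the transverse momentum \cite{JS,Ivanov}, are the natural basis in which to make this reading quantitative.

\subsection{A short remark on the known results}

The align-spin (AS) functions were introduced in \cite{AS1,AS2} as coefficients of structures which contain the quark spin vector $\sv$. Anikin and Chen \cite{AC} replaced one quark in the correlator by a transversely polarized twisted quark. They argued that the term
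\begin{equation}
\label{AC}
\Phi^{[\gamma^+]}_{\rm TW}=i\,\epsilon^{+-k_\perp s_\perp}\,f^{({\rm TW})}_{(2)}
\end{equation}
is then present with no interaction in the correlator, $\mathbb S=1$, and that the vortex phase supplies an imaginary part which enters the unpolarized DY cross section. Their argument leaves open whether the coefficient is non-zero, how it depends on $l$, how large it can be, and whether it is independent of the standard TMDs. More recently, a twisted lepton current has been proposed as a probe of small-$x$ gluons \cite{KouChen}.

The quantitative relations between TMDs and OAM that we know of rely on models. The best known one expresses the quark OAM through pretzelosity \cite{SZM,AESY,MS}, and it depends on spherical symmetry \cite{LPpretz}. The positivity bounds of \cite{BBHM} are model independent but do not involve OAM. The closest earlier result is due to Burkardt and Schnell \cite{BS}. They expanded the quark field in orbital modes and proved, by the Cauchy--Schwarz inequality, that
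\begin{equation}
\label{BS}
\Big(\frac{E(x,0,0)}{4M}\Big)^2\le q_{l\ge1}(x)\,b^2_{l\le0}(x).
\end{equation}
Here $M$ is the hadron mass, $E$ is the helicity-flip generalized parton distribution (GPD), $q_{l\ge1}$ is the density of quarks with $l\geq1$ in a hadron of positive helicity, and $b^2_{l\le0}$ is the density of the remaining quarks weighted by the squared impact parameter. For the Sivers function they made only a qualitative statement. The pairing of helicity and OAM by parity has been studied in \cite{HM}, and fluctuations in the proton spin decomposition in \cite{Uji}.

\subsection{A role of twisted quarks in the present paper}

In the first part of the paper, Sec.~\ref{sec:AS}, we answer the four questions left open by \cite{AC}. The construction needs one change. Between equal plane-wave hadron states the twisted correlator contains only the standard TMDs. When the vortex axis is tied to the hadron, the structure (\ref{AC}) appears with a separate function $F_l$ for each $|l|$. The part which survives at $\mathbb S=1$ is $\re F_l$, and its existence in the nucleon follows from the sum rule (\ref{SR2}). The conditions (\ref{region}) are necessary and sufficient for its values at equal quark momentum moduli.

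In the second part, Sec.~\ref{sec:min}, we reverse the question and ask how many twisted quarks are needed to produce given TMDs. The answer is the exact minimum (\ref{main}). It holds at each $x$ and $\varkappa$, uses all eight TMDs, and is attained. Unlike (\ref{BS}), it needs neither a GPD nor the hadron size.

\section{Introductory items of the quark density matrix}
\label{sec:prelim}

This section collects the standard material and the assumptions on which the derivations rest.

\subsection{On the sum over remnant states}

We fix a flavour and a momentum fraction $0<x<1$, and omit both. Bold letters denote transverse vectors, with $\kk=\varkappa(\cos\phi_k,\sin\phi_k)$, $\pp=p(\cos\phi_p,\sin\phi_p)$, $\hat\pp=\pp/p$ and $\pp\wedge\sv=p_xs_y-p_ys_x$. The light-front helicities of the hadron and the quark are $\Lambda,\lambda=\pm\frac12$. The Pauli matrices $\Sigma_i$ and $\sigma_i$ act on $\Lambda$ and $\lambda$, respectively.

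Let $\chi^X_{\Lambda\lambda}(\kk)$ be the amplitude to remove a quark, together with its half of the staple-shaped Wilson line, and to leave the remnant in the internal state $X$. By transverse boost invariance it depends only on the relative momentum $\kk=\kk_{\rm quark}-x{\bf P}$. We define the $4\times4$ matrix
\begin{equation}
\label{R}
R_{\Lambda\lambda,\Lambda'\lambda'}(\kk,\pp)=\frac12\sum_X\chi^X_{\Lambda\lambda}(\kk)\,\chi^{X\,*}_{\Lambda'\lambda'}(\pp),
\qquad \tr R(\kk,\kk)=f_1 .
\end{equation}
The sum includes colour and all Fock components. Eq.~(\ref{R}) is the overlap representation \cite{LPV} of the leading-twist generalized TMD (GTMD) correlator \cite{MMS} at zero skewness. The mean quark momentum is $(\kk+\pp)/2$, and the momentum transfer is $\bm\Delta=(\pp-\kk)/(1-x)$.

As in \cite{BBHM,BS}, we work with regulated correlators for which the sum (\ref{R}) has a positive metric and respects the kinematical symmetries. Positivity need not survive an arbitrary subtraction scheme \cite{CRS}, and our inequalities have the same status in this respect as those of \cite{BBHM}. We make no expansion in the coupling. By $\mathbb S=1$ we mean that the rescattering described by the Wilson line is switched off, while the bound-state wave function stays arbitrary.

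We choose the remnant states to have definite $J_z=m\in\mathbb Z$. Rotations about the $z$-axis give $\chi^X_{\Lambda\lambda}\propto e^{il\phi_k}$, where
\begin{equation}
\label{l}
l=N-m,\qquad N=\Lambda-\lambda=\tfrac12(\Sigma_z-\sigma_z).
\end{equation}
Collecting the remnants with the same $m$, we have
\begin{equation}
\label{Rm}
R(\kk,\pp)=\sum_m e^{i(N-m)\phi_k}\,R^{(m)}(\varkappa,p)\,e^{-i(N-m)\phi_p}.
\end{equation}
The reflection $y\to-y$ acts on the helicities as $\Pi=-\Sigma_y\sigma_y$, with $\Pi^2=1$ and $\Pi N\Pi=-N$. Its product with $PT$ is antiunitary, preserves the helicities, and reverses the azimuths and the direction of the Wilson line \cite{Collins,MMS}. These two operations give
\begin{equation}
\label{PT}
R^{(-m)}=\Pi R^{(m)}\Pi,\qquad R^{(m)}\big|_{\rm DY}=\Big(R^{(m)}\big|_{\rm SIDIS}\Big)^*,
\end{equation}
where the star conjugates each entry. At $\mathbb S=1$ all $R^{(m)}$ are therefore real.

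We say that $\pp$ lies \emph{on the cone} if $p=\varkappa$. There the matrices $\rho^{(m)}=R^{(m)}(\varkappa,\varkappa)$ satisfy
\begin{equation}
\label{adm}
\rho^{(m)}\ge0,\qquad \rho^{(-m)}=\Pi\rho^{(m)}\Pi,\qquad \sum_m\tr\rho^{(m)}=f_1<\infty .
\end{equation}
We call such a family \emph{admissible}. Every admissible family comes from amplitudes with the above symmetries. Indeed, take four remnant states for each $m$, with the columns of $(2\rho^{(m)})^{1/2}$ as their amplitudes at $\phi_k=0$. Let the reflection act on these states by $m\to-m$ and by $\Pi$ on the column index. Below, a bound is called \emph{sharp} if an admissible family attains it at the given $x$ and $\varkappa$.

\subsection{The standard TMDs}

The eight TMDs parametrize the sum $\rho=\sum_m\rho^{(m)}$ \cite{BBHM}. We absorb the kinematical factors by writing $\hat f=(\varkappa/M)f$ for the four dipole functions $f=f_{1T}^\perp,h_1^\perp,g_{1T},h_{1L}^\perp$, and $\hat h_{1T}^\perp=(\varkappa^2/2M^2)h_{1T}^\perp$ for pretzelosity. With the signs of \cite{DH},\footnote{The first hadron index of $R$ belongs to the incoming state. Hence the hadron spin is represented by the transposed matrices $(\Sigma_x,-\Sigma_y,\Sigma_z)$.}
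\begin{align}
\label{rho}
4\rho={}&f_1+g_{1L}\Sigma_z\sigma_z+(h_1+\hat h_{1T}^\perp)\Sigma_x\sigma_x-(h_1-\hat h_{1T}^\perp)\Sigma_y\sigma_y
\nonumber\\
&+\hat g_{1T}\Sigma_x\sigma_z+\hat h_{1L}^\perp\Sigma_z\sigma_x+\hat f_{1T}^\perp\Sigma_y-\hat h_1^\perp\sigma_y .
\end{align}
In terms of the helicity vectors $|\Lambda\lambda\rangle$, we introduce
\begin{equation}
|0_\pm\rangle=\frac{|{++}\rangle\pm|{--}\rangle}{\sqrt2},\qquad
|1_\pm\rangle=\frac{|{+-}\rangle\mp|{-+}\rangle}{\sqrt2}.
\end{equation}
These vectors have $\Pi=\pm1$, and $N|0_\pm\rangle=0$, $N|1_\pm\rangle=|1_\mp\rangle$. The matrix $\rho$ splits into two blocks, $\rho=\rho_+\oplus\rho_-$. In the bases $(|0_\pm\rangle,|1_\pm\rangle)$ they read
\begin{equation}
\label{blocks}
\rho_\pm=\begin{pmatrix}a_\pm&\zeta_\pm\\ \zeta_\pm^*&d_\pm\end{pmatrix},\qquad
\begin{aligned}
4a_\pm&=f_1+g_{1L}\pm2h_1,\\
4d_\pm&=f_1-g_{1L}\mp2\hat h_{1T}^\perp,\\
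4\zeta_\pm&=\hat h_{1L}^\perp\mp\hat g_{1T}+i\,(\hat h_1^\perp\pm\hat f_{1T}^\perp).
\end{aligned}
\end{equation}
The bounds of \cite{BBHM} are the conditions $\rho_\pm\ge0$.

\section{The AS-functions of twisted quarks}
\label{sec:AS}

\subsection{The correlator with one twisted quark}

A twisted quark is a superposition of plane waves with the weight $e^{il\phi_k}\delta(|\kk|-\varkappa)$. The correlator of \cite{AC} contains one such quark, with unit transverse spin vector $\sv$, and one plane-wave quark of momentum $\pp$.

Suppose first that the same plane-wave hadron stands on both sides. Translation invariance then enforces $\pp=\kk$. For an unpolarized hadron, the correlator is the known weight multiplied by
\begin{equation}
\label{fwd}
\tfrac12\tr\big[(1+\sv\cdot\bm\sigma)R(\pp,\pp)\big]=\tfrac12\big[f_1-(\hat\pp\wedge\sv)\,\hat h_1^\perp\big].
\end{equation}
The only spin dependence comes from the Boer--Mulders function \cite{BM}, which vanishes at $\mathbb S=1$ by (\ref{PT}). The reason is that a plane-wave hadron is spread uniformly around any fixed vortex axis.

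We therefore apply the weight to the relative momentum in (\ref{R}). The variable conjugate to $\kk$ is the distance ${\bf r}$ from the remnant's centre of momentum to the quark, so the weight selects the Bessel mode $J_l(\varkappa r)e^{il\phi_r}$ about that centre.\footnote{The impact parameter is ${\bf b}=(1-x){\bf r}$, so $l$ labels the same angular modes as in \cite{BS}. We use light-front spinors and attach the conjugate weight to the annihilation operator, so that it removes OAM $l$.} For an unpolarized hadron this gives
\begin{equation}
\label{Phi}
\Phi_l(\varkappa,\pp,\sv)=\int_0^{2\pi}\frac{d\phi_k}{2\pi}\,e^{il(\phi_p-\phi_k)}\,
\tfrac12\tr\big[(1+\sv\cdot\bm\sigma)R(\kk,\pp)\big],
\end{equation}
where the factor $e^{il\phi_p}$ removes the overall vortex phase. On the cone, $\Phi_l$ is a Kirkwood--Dirac distribution \cite{Kirkwood,Dirac} of the azimuth and the OAM. It may be complex, and its sum over $l$ is the density (\ref{fwd}).

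To evaluate (\ref{Phi}), we group the terms by the quark's total angular momentum $j=l+\lambda=\Lambda-m$:
\begin{equation}
\label{T}
T^{(j)}_{\lambda\lambda'}(\varkappa,p)=\sum_\Lambda R^{(\Lambda-j)}_{\Lambda\lambda,\Lambda\lambda'}(\varkappa,p),
\qquad A_j=T^{(j)}_{+-}.
\end{equation}
Eq.~(\ref{Rm}) becomes
\begin{equation}
\label{RT}
\sum_\Lambda R_{\Lambda\lambda,\Lambda\lambda'}(\kk,\pp)=\sum_j e^{i(j-\lambda)\phi_k}\,T^{(j)}_{\lambda\lambda'}\,e^{-i(j-\lambda')\phi_p}.
\end{equation}
The reflection gives $T^{(-j)}=\sigma_yT^{(j)}\sigma_y$, and (\ref{R}) gives $T^{(j)}(\varkappa,p)^\dagger=T^{(j)}(p,\varkappa)$. Hence
\begin{equation}
\label{Asym}
T^{(j)}_{-+}=-A_{-j},\qquad A_{-j}(\varkappa,p)=-A_j(p,\varkappa)^* .
\end{equation}
The integral in (\ref{Phi}) selects $j=l+\lambda$ in (\ref{RT}). Since $(\sv\cdot\bm\sigma)_{\mp\pm}=e^{\pm i\phi_s}$, the spin-dependent part of $2\Phi_l$ is
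\[
e^{i(\phi_s-\phi_p)}A_{\frac12+l}-e^{-i(\phi_s-\phi_p)}A_{\frac12-l}.
\]
We thus obtain the complete parametrization
\begin{equation}
\label{param}
2\Phi_l=n_l+i\,(\hat\pp\wedge\sv)\,F_l+(\hat\pp\cdot\sv)\,G_l,
\end{equation}
in which the functions of $(\varkappa,p)$ are
\begin{equation}
\label{FG}
n_l=\sum_\lambda T^{(l+\lambda)}_{\lambda\lambda},\qquad
F_l=A_{\frac12+l}+A_{\frac12-l},\qquad
G_l=A_{\frac12+l}-A_{\frac12-l}.
\end{equation}
On the cone, $n_l\ge0$ is the density of quarks with OAM $l$, and $\sum_ln_l=f_1$.

The second term of (\ref{param}) is the structure (\ref{AC}), with $f^{({\rm TW})}_{(2)}=F_l/(2p)$. We call $F_l=F_{-l}$ the AS-functions. The third term is odd in $l$ and does not appear in \cite{AC}. It is determined by the $F_l$, because (\ref{Asym}) and (\ref{FG}) can be inverted:
\begin{equation}
\label{inv}
A_{\frac12}=\tfrac12F_0,\qquad A_{l+\frac12}(\varkappa,p)=F_l(\varkappa,p)+A_{l-\frac12}(p,\varkappa)^*\quad(l\ge1).
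\end{equation}

By (\ref{PT}), $\re F_l$ is the same in DY and SIDIS, whereas $\im F_l$ changes sign and vanishes at $\mathbb S=1$. The twisted correlator can thus be complex without rescattering, as anticipated in \cite{AC}, but the function responsible for this is $\re F_l$.

The two parts have a simple meaning. By (\ref{RT}), the density of quarks with given $j$, $\kk$ and $\sv$ is
\[
\tfrac12\tr T^{(j)}+(\hat\kk\cdot\sv)\re A_j-(\hat\kk\wedge\sv)\im A_j .
\]
The real part aligns the spins radially, in opposite senses for $j$ and $-j$. The imaginary part aligns them azimuthally, in the same sense for both.

\subsection{The sum rules and the existence of AS-functions}

Summing (\ref{param}) over $l$ on the cone and comparing with (\ref{fwd}), we find the first sum rule,
\begin{equation}
\label{SR1}
\sum_l\re F_l(\varkappa,\varkappa)=0,\qquad \sum_l\im F_l(\varkappa,\varkappa)=\frac{\varkappa}{M}\,h_1^\perp .
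\end{equation}

The second sum rule shows that the cancelling real parts are not all zero. We assume a finite transverse size, $\sum_X\int d^2\kk\,(|\chi^X|^2+|\nabla\chi^X|^2)<\infty$. By the Cauchy--Schwarz inequality, the sums over $j$ and $l$ below then converge absolutely for almost every $\varkappa$. They are taken before the integral.

We use a known property of the chiral-odd GPD $\bar E_T=E_T+2\tilde H_T$ \cite{DH,Burkardt}. If $q_{\sv}(x,{\bf b})$ is the impact-parameter density of quarks with spin $\sv$ in an unpolarized hadron, then
\begin{equation}
\int d^2{\bf b}\;(\sv\wedge{\bf b})\,\big[q_{\sv}-q_{-\sv}\big]=\frac{\bar E_T(x,0,0)}{2M}.
\end{equation}
We substitute ${\bf b}=(1-x)\,i\nabla_{\kk}$ and add the equations for $\sv$ along the $x$- and $y$-axes:
\begin{equation}
\label{ET1}
\bar E_T(x,0,0)=M(1-x)\int d^2\kk\;\tr\big[i(\sigma_x\partial_{k_y}-\sigma_y\partial_{k_x})R(\kk,\pp)\big]_{\pp=\kk}.
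\end{equation}
With $\partial_\pm=\partial_{k_x}\pm i\partial_{k_y}$, the trace equals $\sum_\Lambda(\partial_+R_{\Lambda+,\Lambda-}-\partial_-R_{\Lambda-,\Lambda+})$. We insert (\ref{RT}) and (\ref{Asym}), and use
\[
\partial_\pm\big[e^{il\phi_k}g(\varkappa)\big]=e^{i(l\pm1)\phi_k}\Big(\partial_\varkappa\mp\frac l\varkappa\Big)g(\varkappa).
\]
All phases cancel at $\pp=\kk$, and the trace becomes
\begin{equation}
\label{ET2}
\sum_j\Big(\partial_\varkappa-\frac{j-\frac12}{\varkappa}\Big)A_j+\sum_j\Big(\partial_\varkappa+\frac{j+\frac12}{\varkappa}\Big)A_{-j}
=2\sum_j\Big(\partial_\varkappa-\frac{j-\frac12}{\varkappa}\Big)A_j .
\end{equation}
Since $\bar E_T$ is real, we may take the real part. From (\ref{FG}), $\sum_lF_l=2\sum_jA_j$ for all $\varkappa$ and $p$. On the cone $\re A_j$ is odd in $j$, so that
\[
\sum_ll^2\re F_l=2\sum_j(j-\tfrac12)^2\re A_j=-2\sum_j(j-\tfrac12)\re A_j .
\]
Substituting both relations in (\ref{ET2}), we arrive at
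\begin{equation}
\label{SR2}
\boxed{\;\bar E_T(x,0,0)=M(1-x)\int d^2\kk\sum_l\Big[\Big(\frac{\partial}{\partial\varkappa}+\frac{l^2}{\varkappa}\Big)\re F_l(\varkappa,p)\Big]_{p=\varkappa}\;}
\end{equation}

The integral of $\bar E_T(x,0,0)$ over $-1<x<1$ is the tensor anomalous magnetic moment $\kappa_T$. \emph{If $\kappa_T\ne0$ for some flavour, the functions $\re F_l$ of its quarks and antiquarks cannot all vanish identically.} The lattice calculation \cite{lattice}, extrapolated to the physical pion mass, gives $\kappa_T^u=2.93(13)$ and $\kappa_T^d=1.90(9)$. With this single input, T-even AS-functions exist in the nucleon for both light flavours.

\textbf{An example without rescattering.} The scalar-spectator wave functions \cite{BHMS} are
\begin{equation}
\label{ex}
\chi_{++}=\chi_{--}={\cal M}\,\varphi(\varkappa),\qquad
\chi_{\pm\mp}=\mp\varkappa\,e^{\pm i\phi_k}\varphi(\varkappa),
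\end{equation}
where ${\cal M}=m_q+xM$ and $\varphi$ is real. The non-zero AS-functions are
\begin{equation}
F_0=-{\cal M}\,p\,\varphi(\varkappa)\varphi(p),\qquad F_{\pm1}=\tfrac12{\cal M}\,\varkappa\,\varphi(\varkappa)\varphi(p).
\end{equation}
They cancel on the cone, as (\ref{SR1}) requires for $h_1^\perp=0$. Eq.~(\ref{SR2}) gives $\bar E_T=2M{\cal M}(1-x)\int d^2\kk\,\varphi^2$, which is also the result of inserting (\ref{ex}) directly in (\ref{ET1}).

\subsection{The allowed values of AS-functions}
\label{sec:region}

From now on we stay on the cone. Let $n_l^+=T^{(l+1/2)}_{++}$ be the density of quarks with OAM $l$ and positive helicity. By reflection, the density for negative helicity is $n^+_{-l}$. Thus
\begin{equation}
\label{Tj}
T^{(l+\frac12)}=\begin{pmatrix}n_l^+&A_{l+\frac12}\\ A^*_{l+\frac12}&n^+_{-l-1}\end{pmatrix}.
\end{equation}
This matrix is a sum of principal submatrices of the $\rho^{(m)}$, so it is positive semidefinite. Therefore
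\begin{equation}
\label{region}
|A_{l+\frac12}|^2\le n_l^+\,n^+_{-l-1},\qquad l=0,1,2,\dots,
\end{equation}
where the $A_j$ are expressed through the $F_l$ by (\ref{inv}).

Conversely, take any summable $n_l^+\ge0$ and any $F_l$ obeying (\ref{region}). Define $T^{(j)}$ by (\ref{Tj}) for $j>0$, put $T^{(-j)}=\sigma_yT^{(j)}\sigma_y$, and set
\begin{equation}
\label{constr}
\rho^{(m)}=\tfrac12\sum_\Lambda|\Lambda\rangle\langle\Lambda|\otimes T^{(\Lambda-m)}.
\end{equation}
This family satisfies (\ref{adm}), and (\ref{T}) returns the given $T^{(j)}$. \emph{The conditions (\ref{region}) are therefore necessary and sufficient.}

The same construction proves independence from the TMDs. Let $\rho$ be any matrix (\ref{rho}) with smallest eigenvalue $\varepsilon>0$. Choose $n_l^+>0$ with $\sum_ln_l^+=2\varepsilon$, and arbitrary real $A_j$ obeying (\ref{region}). The off-diagonal entries cancel between $j$ and $-j$, so the family (\ref{constr}) sums to $\varepsilon$ times the unit matrix. Adding $\rho-\varepsilon$ to its member with $m=0$ gives an admissible family with sum $\rho$. The map between $A_{\frac12},\dots,A_{L+\frac12}$ and $F_0,\dots,F_L$ is invertible. Hence, \emph{for every $L$, the values $\re F_0,\dots,\re F_L$ can be varied over an open set with all eight TMDs fixed.}

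The $F_l$ are not independent of the GTMDs. By (\ref{R}) and (\ref{Phi}) they are orbital projections of the chiral-odd ones, whose phase-space multipoles were classified in \cite{LPmult}.

\section{The minimal twisted-quark content of a hadron}
\label{sec:min}

We now take the eight TMDs as given and ask what they imply for the spectrum $n_l$. We measure the twisted content by
\begin{equation}
\label{C}
{\cal C}=\sum_lc_l\,n_l,\qquad c_{-l}=c_l,\qquad c_0=0,\qquad 1=c_1\le c_2\le c_3\le\dots
\end{equation}
If $c_l=1$ for all $l\ne0$, then ${\cal C}=wf_1$, where $w=1-n_0/f_1$ is the \emph{twisted fraction}. The choices $c_l=|l|$ and $c_l=l^2$ give $f_1\langle|l|\rangle$ and $f_1\langle l^2\rangle$.

By (\ref{l}), ${\cal C}=\sum_m\tr[c_{N-m}\,\rho^{(m)}]$, where $c_{N-m}$ is understood as a function of the matrix $N$. The TMDs give no non-trivial upper bound, since the family $\rho^{(\pm K)}=\rho/2$ has $|l|\ge K-1$ for any $K\geq1$. The problem is to minimize ${\cal C}$ over all admissible families with sum $\rho$. Mathematically, this is a minimum-cost problem of quantum detection theory \cite{Helstrom}. A case with three mirror-symmetric qubit states was solved in \cite{ABGH}. Here the space has dimension four and the set of outcomes is infinite.

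\subsection{The exact minimum}

\textbf{The reduction to three values of $m$.} Put $B=2\sum_{m\ge1}\rho^{(m)}$, and let $B_\pm$ be its diagonal blocks in the subspaces $\Pi=\pm1$. By (\ref{adm}),
\[
\rho^{(0)}=\rho-\tfrac12(B+\Pi B\Pi)=(\rho_+-B_+)\oplus(\rho_--B_-).
\]
Consequently,
\begin{equation}
\label{Bcond}
B\ge0,\qquad B_\pm\le\rho_\pm .
\end{equation}
The eigenvalues of $N$ are $0$ and $\pm1$. It follows that $c_{N-m}\ge c_{N-1}$ for $m\ge1$, and that
\[
c_N=N^2,\qquad c_{N-1}=1-N^2+\tfrac12c_2(N^2-N).
\]
The terms $m$ and $-m$ contribute equally to ${\cal C}$, and $N^2$ commutes with $\Pi$. Hence
\begin{equation}
\label{step1}
{\cal C}\ge\tr\big[N^2(\rho-B)\big]+\tr\big[c_{N-1}B\big].
\end{equation}
Conversely, every $B$ obeying (\ref{Bcond}) defines an admissible family with sum $\rho$: take $\rho^{(1)}=B/2$, $\rho^{(-1)}=\Pi B\Pi/2$ and $\rho^{(0)}$ as above. For this family (\ref{step1}) is an equality.

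\textbf{The off-diagonal block.} Write $u_\pm=\langle0_\pm|B|0_\pm\rangle$ and $y_\pm=\langle1_\pm|B|1_\pm\rangle$. The block of $B$ which connects the two subspaces enters (\ref{step1}) only through
\begin{equation}
\label{CS}
\tr[NB]=2\re\langle1_+|B|1_-\rangle\le2\sqrt{y_+y_-}.
\end{equation}
Equality can be reached for any prescribed $B_\pm\ge0$. If $y_+y_-=0$, take $B=B_+\oplus B_-$. Otherwise put $\beta_\pm=B_\pm|1_\pm\rangle/\sqrt{y_\pm}$. The Cauchy--Schwarz inequality gives $B_\pm\ge\beta_\pm\beta_\pm^\dagger$, so that
\[
B=(\beta_++\beta_-)(\beta_++\beta_-)^\dagger+\big[(B_+-\beta_+\beta_+^\dagger)\oplus(B_--\beta_-\beta_-^\dagger)\big]
\]
is positive semidefinite, has the prescribed blocks, and saturates (\ref{CS}). We conclude that
\begin{equation}
\label{step2}
{\cal C}_{\min}=d_++d_--\max_{0\le B_\pm\le\rho_\pm}\Big[y_++y_--u_+-u_--\frac{c_2}2\big(\sqrt{y_+}-\sqrt{y_-}\big)^2\Big].
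\end{equation}
The bracket is continuous on a compact set, so the minimum of ${\cal C}$ is attained.

\textbf{The diagonal blocks.} Since $2\sqrt{y_+y_-}=\inf_{t>0}(ty_++y_-/t)$, the bracket in (\ref{step2}) equals
\[
\inf_{t>0}\sum_\pm(\tilde\mu_\pm y_\pm-u_\pm),\qquad \tilde\mu_\pm=1+\frac{c_2}{2}\,(t^{\pm1}-1).
\]
The sum is continuous, convex in $t$, and linear in $(B_+,B_-)$, which ranges over a compact convex set. Under these conditions the minimax theorem \cite{Sion} allows us to exchange the maximum and the infimum. At fixed $t$ the two blocks decouple.

Dropping the subscript, we must maximize $\tr[QB]$ for $Q={\rm diag}(-1,\tilde\mu)$ over $2\times2$ matrices $0\le B\le\rho$. These matrices are exactly $B=\rho^{1/2}Y\rho^{1/2}$ with $0\le Y\le1$. The maximum is therefore the sum of the positive eigenvalues of $\rho^{1/2}Q\rho^{1/2}$. For $\tilde\mu\ge0$ this matrix has trace $\tilde\mu d-a$ and determinant $-\tilde\mu(ad-|\zeta|^2)\le0$, which gives
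\begin{equation}
\label{eig}
\max\tr[QB]=\tfrac12\Big[\tilde\mu d-a+\sqrt{(a+\tilde\mu d)^2-4\tilde\mu|\zeta|^2}\,\Big].
\end{equation}
For $\tilde\mu<0$ the maximum is zero, which is the value of (\ref{eig}) at $\tilde\mu=0$.

We insert this in (\ref{step2}) and use $a_++a_-+d_++d_-=f_1$. \emph{For any TMDs obeying $\rho_\pm\ge0$ and any weight (\ref{C}), the smallest possible twisted content is}
\begin{equation}
\label{main}
\boxed{\;
\begin{gathered}
{\cal C}_{\min}=f_1-\frac12\,\inf_{t>0}\sum_\pm\Big[a_\pm+\mu_\pm d_\pm+\sqrt{(a_\pm+\mu_\pm d_\pm)^2-4\mu_\pm|\zeta_\pm|^2}\,\Big],\\
\mu_\pm=\max\Big\{0,\;1+\frac{c_2}{2}\,(t^{\pm1}-1)\Big\},
\end{gathered}\;}
\end{equation}
\emph{with $a_\pm$, $d_\pm$ and $\zeta_\pm$ given by (\ref{blocks}).} This is the main result of the paper.

The values $c_2=1$, $2$ and $4$ give the sharp lower bounds on $wf_1$, $f_1\langle|l|\rangle$ and $f_1\langle l^2\rangle$, respectively. Any fixed $t$ gives a valid bound. The minimum is always reached with $|l|\le2$.

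\subsection{The bounds in closed form}

\textbf{The dipole functions.} Define
\begin{equation}
\label{Z}
Z=2\big(|\zeta_+|+|\zeta_-|\big)=\frac{\varkappa}{2M}\sum_\pm\sqrt{(h_{1L}^\perp\mp g_{1T})^2+(h_1^\perp\pm f_{1T}^\perp)^2}.
\end{equation}
At $t=1$ we have $\mu_\pm=1$. The vectors $(a_\pm+d_\pm,\,2|\zeta_\pm|)$ lie in the forward light cone of a two-dimensional Minkowski space. By the reversed triangle inequality, the two square roots in (\ref{main}) add up to at most $\sqrt{f_1^2-Z^2}$. Thus
\begin{equation}
\label{dip}
\langle l^2\rangle\ \ge\ \langle|l|\rangle\ \ge\ w\ \ge\ w_0\equiv\frac12\Big(1-\sqrt{1-Z^2/f_1^2}\,\Big).
\end{equation}
This is sharp when $f_1$ and the four dipole functions are given. For $Z>0$, choose the other three TMDs so that
\[
a_\pm=2(1-w_0)f_1|\zeta_\pm|/Z,\qquad d_\pm=2w_0f_1|\zeta_\pm|/Z .
\]
Then $a_\pm d_\pm=|\zeta_\pm|^2$. The family with the single member $\rho^{(0)}=\rho$ is admissible and has ${\cal C}=d_++d_-=w_0f_1$. For $Z=0$ take $d_\pm=0$.

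Since $Z\ge2|\zeta_+\pm\zeta_-|$, we may replace $Z/f_1$ in (\ref{dip}) by the Boer--Mulders asymmetry $A=\varkappa|h_1^\perp|/(Mf_1)$, or by the analogous Sivers or worm-gear asymmetry. Each of these bounds is sharp as well, as one sees by setting the other three dipole functions to zero. With (\ref{SR1}), the first of them limits the net alignment:
\begin{equation}
\label{gamma}
\Big|\sum_lF_l\Big|=\frac{\varkappa}{M}|h_1^\perp|\le\gamma(w)f_1,\qquad
\gamma(w)=\begin{cases}2\sqrt{w(1-w)},&w\le\frac12,\\ 1,&w\ge\frac12.\end{cases}
\end{equation}
The usual bound $\varkappa|h_1^\perp|/M\le f_1$ can thus be saturated only if at least half of the quarks are twisted.

\textbf{The pretzelosity.} Let
\[
H=|d_+-d_-|=\frac{\varkappa^2}{2M^2}|h_{1T}^\perp|,\qquad D=d_++d_-=\frac{f_1-g_{1L}}2 .
\]
The right-hand side of (\ref{main}) is a non-decreasing function of $|\zeta_\pm|$. For $\zeta_\pm=0$ and $c_2=4$ it equals
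\[
\sup_{t>0}\sum_\pm d_\pm\min\{1,\,2-2t^{\pm1}\}.
\]
By the symmetry $t\to1/t$ we may assume $d_+\ge d_-$, and the case $d_+=0$ is trivial. The sum is non-decreasing for $t\le\frac12$ and non-increasing for $t\ge2$. In between it is $2D-2(td_++d_-/t)$, whose maximum lies at $t=\max\{\frac12,\sqrt{d_-/d_+}\}$. The maximal value is $2(\sqrt{d_+}-\sqrt{d_-})^2$ if $d_+\le4d_-$, and $d_+-2d_-$ otherwise. We obtain
\begin{equation}
\label{pretz}
f_1\langle l^2\rangle\ \ge\
\begin{cases}
2\big(D-\sqrt{D^2-H^2}\,\big),& H\le\frac35D,\\[3pt]
\frac12\,(3H-D),& H\ge\frac35D.
\end{cases}
\end{equation}
This is sharp when $f_1$, $g_{1L}$ and $h_{1T}^\perp$ are given.

The quark-model relation of \cite{SZM,AESY} ties pretzelosity to the first moment of the OAM. Eq.~(\ref{pretz}) constrains the second moment and needs no model. At the endpoint $H=D$ it reads $f_1\langle l^2\rangle\ge H$, and the example (\ref{ex}) saturates it with $H=D=\varkappa^2\varphi^2$.

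Eqs.~(\ref{dip}) and (\ref{pretz}) show that ${\cal C}_{\min}>0$ if any of the five azimuthal TMDs is non-zero. If all five vanish, the last computation gives ${\cal C}_{\min}=0$. No values of $f_1$, $g_{1L}$ and $h_1$ alone can therefore force the presence of twisted quarks.

\subsection{The unpolarized Drell--Yan process}

The inclusive cross section for plane-wave hadrons contains only the forward correlator (\ref{fwd}). By (\ref{SR1}), the functions $\re F_l$ cancel in it. We therefore do not confirm the interaction-free DY signal proposed in \cite{AC}. The process does, however, bound the twisted fraction.

In the parton model, the lepton distribution in the Collins--Soper frame is proportional to $1+\cos^2\theta+\frac\nu2\sin^2\theta\cos2\phi$, where \cite{Boer}
\begin{equation}
\label{nu}
\frac\nu2=\frac{\sum_qe_q^2\int d^2\kk_1d^2\kk_2\,\delta^{(2)}({\bf q}-\kk_1-\kk_2)\cos(\phi_1+\phi_2-2\phi_{\bf q})\,\hat h_1^{\perp q}\,\hat h_1^{\perp\bar q}}
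{\sum_qe_q^2\int d^2\kk_1d^2\kk_2\,\delta^{(2)}({\bf q}-\kk_1-\kk_2)\,f_1^q\,f_1^{\bar q}} .
\end{equation}
The sums run over quarks and antiquarks of the first hadron. Let $\bar\nu$ be the coefficient obtained when the numerator and the denominator are integrated over ${\bf q}$ at fixed $x_1$ and $x_2$.

With $\eta=e^{i(\phi_2-\phi_1)}$ we have
\[
e^{i(\phi_1+\phi_2-2\phi_{\bf q})}=\frac{\varkappa_1\eta+\varkappa_2}{\varkappa_1+\varkappa_2\eta}.
\]
For $\varkappa_2<\varkappa_1$ this function is analytic in $|\eta|\le1$, so its angular mean is $\varkappa_2/\varkappa_1$. By symmetry, the cosine in (\ref{nu}) averages to $\min(\varkappa_1,\varkappa_2)/\max(\varkappa_1,\varkappa_2)\le1$.

Let $\bar w=\int d^2\kk\,wf_1/\int d^2\kk\,f_1$ be the twisted fraction at a given $x$. The function $\gamma$ is concave, so (\ref{gamma}) and Jensen's inequality give $\int d^2\kk\,|\hat h_1^\perp|\le\gamma(\bar w)\int d^2\kk\,f_1$. It follows that
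\begin{equation}
\label{DY}
|\bar\nu|\le2\max_q\,\gamma(\bar w_1^q)\,\gamma(\bar w_2^{\bar q}).
\end{equation}
The constant cannot be lowered: equality is approached for one flavour when both distributions saturate (\ref{gamma}) at constant $w$ and concentrate on the same cone.

At least one annihilating species must then have $\bar w\ge\frac12(1-\sqrt{1-|\bar\nu|/2})$. For illustration, $|\bar\nu|=0.1$ would require $\bar w>1.2\%$. Eq.~(\ref{DY}) refers to the parton-model term only, so the contribution of hard gluon radiation must be removed before it is compared with data.

\section{Conclusions}

In the first part of the paper, we have turned the twisted-quark proposal of \cite{AC} into exact statements. With the vortex axis tied to the hadron, the correlator has the form (\ref{param}) for every $l$. The imaginary parts of the AS-functions resolve the Boer--Mulders function into orbital components. The real parts need no rescattering and are independent of the eight TMDs. By (\ref{SR2}) they exist whenever $\kappa_T\ne0$, as lattice QCD finds for the nucleon. They cancel in inclusive plane-wave cross sections, and a process which would measure an individual $F_l$ remains to be found.

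In the second part, we have found the exact minimum (\ref{main}) of the twisted content compatible with given TMDs, together with its closed forms (\ref{dip}) and (\ref{pretz}) and the DY bound (\ref{DY}). The closed forms are quadratic in small asymmetries, so they are numerically modest there. Since the minimum is attained, a stronger bound at given $x$ and $\varkappa$ requires input beyond the eight TMDs, positivity and the kinematical symmetries.

\begin{thebibliography}{99}

\bibitem{JS} U.~D.~Jentschura and V.~G.~Serbo, Phys. Rev. Lett. {\bf 106} (2011) 013001.

\bibitem{Ivanov} I.~P.~Ivanov, Prog. Part. Nucl. Phys. {\bf 127} (2022) 103987.

\bibitem{AS1} I.~V.~Anikin and L.~Szymanowski, \emph{Alignment function as a new kind of transverse momentum dependent functions}, arXiv:2111.12635.

\bibitem{AS2} I.~V.~Anikin, \emph{On new $k_\perp$-dependent (quasi)parton distribution functions}, arXiv:2210.11188.

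\bibitem{AC} I.~V.~Anikin and X.~Chen, \emph{TMD-like functions through the twisted quark states}, arXiv:2411.03741.

\bibitem{KouChen} W.~Kou and X.~Chen, \emph{Twisting small-$x$ gluon tomography with orbital angular momentum}, arXiv:2606.22871.

\bibitem{SZM} J.~She, J.~Zhu and B.-Q.~Ma, Phys. Rev. D {\bf 79} (2009) 054008.

\bibitem{AESY} H.~Avakian, A.~V.~Efremov, P.~Schweitzer and F.~Yuan, Phys. Rev. D {\bf 81} (2010) 074035.

\bibitem{MS} B.~Maynard and P.~Schweitzer, \emph{GTMDs, orbital angular momentum, and pretzelosity}, arXiv:2605.06412.

\bibitem{LPpretz} C.~Lorc\'e and B.~Pasquini, \emph{Pretzelosity TMD and quark orbital angular momentum}, arXiv:1111.6069.

\bibitem{BBHM} A.~Bacchetta, M.~Boglione, A.~Henneman and P.~J.~Mulders, Phys. Rev. Lett. {\bf 85} (2000) 712.

\bibitem{BS} M.~Burkardt and G.~Schnell, \emph{Anomalous magnetic moments and quark orbital angular momentum}, hep-ph/0510249.

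\bibitem{HM} Y.~Hatta and J.~Montgomery, \emph{Maximally entangled gluons for any $x$}, arXiv:2410.16082.

\bibitem{Uji} T.~Uji, \emph{Proton spin fluctuation decomposition}, arXiv:2611.17032.

\bibitem{LPV} C.~Lorc\'e, B.~Pasquini and M.~Vanderhaeghen, JHEP {\bf 05} (2011) 041.

\bibitem{MMS} S.~Meissner, A.~Metz and M.~Schlegel, JHEP {\bf 08} (2009) 056.

\bibitem{CRS} J.~Collins, T.~C.~Rogers and N.~Sato, Phys. Rev. D {\bf 105} (2022) 076010.

\bibitem{Collins} J.~C.~Collins, Phys. Lett. B {\bf 536} (2002) 43.

\bibitem{DH} M.~Diehl and Ph.~H\"agler, Eur. Phys. J. C {\bf 44} (2005) 87.

\bibitem{BM} D.~Boer and P.~J.~Mulders, Phys. Rev. D {\bf 57} (1998) 5780.

\bibitem{Kirkwood} J.~G.~Kirkwood, Phys. Rev. {\bf 44} (1933) 31.

\bibitem{Dirac} P.~A.~M.~Dirac, Rev. Mod. Phys. {\bf 17} (1945) 195.

\bibitem{Burkardt} M.~Burkardt, Phys. Rev. D {\bf 72} (2005) 094020.

\bibitem{lattice} M.~G\"ockeler et al. (QCDSF/UKQCD), \emph{Transverse spin structure of the nucleon from lattice QCD simulations}, Phys. Rev. Lett. {\bf 98} (2007) 222001, hep-lat/0612032.

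\bibitem{BHMS} S.~J.~Brodsky, D.~S.~Hwang, B.-Q.~Ma and I.~Schmidt, Nucl. Phys. B {\bf 593} (2001) 311.

\bibitem{LPmult} C.~Lorc\'e and B.~Pasquini, Phys. Rev. D {\bf 93} (2016) 034040.

\bibitem{Helstrom} C.~W.~Helstrom, \emph{Quantum Detection and Estimation Theory}, Academic Press (1976).

\bibitem{ABGH} E.~Andersson, S.~M.~Barnett, C.~R.~Gilson and K.~Hunter, Phys. Rev. A {\bf 65} (2002) 052308.

\bibitem{Sion} M.~Sion, Pacific J. Math. {\bf 8} (1958) 171.

\bibitem{Boer} D.~Boer, Phys. Rev. D {\bf 60} (1999) 014012.

\end{thebibliography}

\end{document}
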